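\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sym}{\mathrm{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{problem}{Problem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\title{RIGIDITY AND CODIMENSION OF RICCI PINCHED MINIMAL SUBMANIFOLDS IN SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a positive integer, and let $M$ be an $n$-dimensional compact minimal submanifold of a unit sphere with $Ric_M\ge n-k$. We prove that if $n>27k(k+1)^3$, then $M$ lies in a great sphere $S^{n+k-1}$. If $n$ is sufficiently large in terms of $k$ and $M$ lies in no smaller great sphere, then $M$ is the Stiefel manifold of a balanced representation of a $k$-dimensional Euclidean Jordan algebra. These submanifolds are products of spheres, classical Stiefel manifolds and focal submanifolds of FKM type, and all of them attain the bound. The case $k=2$ is Ejiri's rigidity theorem in high dimensions.
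\end{abstract}

\section{Introduction}

Pinching theorems for minimal submanifolds of spheres go back to Simons \cite{Si}, Lawson \cite{La} and Chern--do Carmo--Kobayashi \cite{CDK}. For the Ricci curvature, the basic result was proved by Ejiri \cite{Ej} in 1979. He assumed simple connectivity, which Xu and Tian \cite{XT} later showed to be unnecessary.

\begin{thmA}
An oriented compact minimal submanifold $M^n$ of a unit sphere with $n\ge4$ and $Ric_M\ge n-2$ is a great sphere, the product $S^{n/2}(\sqrt{1/2})\times S^{n/2}(\sqrt{1/2})$ in $S^{n+1}$, or the standard $\mathbb{C}P^2$ in $S^7$.
\end{thmA}

In 2011, Xu and Gu \cite{XG} carried this over to parallel mean curvature by means of the following reduction.

\begin{thmB}
Let $M^n$, $n\ge3$, be an oriented compact submanifold of a space form $F^{n+p}(c)$ whose mean curvature vector is parallel, of length $H\neq0$. If $Ric_M\ge(n-2)(c+H^2)>0$, then $M$ is pseudo-umbilical, and hence minimal in a totally umbilic sphere of curvature $c+H^2$.
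\end{thmB}

Dajczer--Vlachos \cite{DV1} and Ge--Tao--Zhou \cite{GTZ} obtained topological versions with no assumption on the mean curvature vector. The pinching constants in \cite{GTZ} lie in $(n-3,n-2]$, and the extremal submanifolds are again products of two spheres. Under much weaker Ricci bounds there are vanishing theorems for homology \cite{Vl,DV2}. It is natural to ask whether Theorem A is the first of a series.

\begin{problem}
Is there a sharp rigidity theorem for compact minimal submanifolds with $Ric_M\ge n-k$, for each $k=3,4,\dots$? What are the extremal submanifolds?
\end{problem}

To the best of our knowledge, no such theorem has been published for any $k\geq3$. We prove one for every $k$, in high dimensions.

To describe the extremal submanifolds, let $\Sym_N$ be the space of real symmetric $N\times N$ matrices, with the product $A\circ B=\frac12(AB+BA)$. By a \emph{Jordan subalgebra} we mean a subspace $J\subset\Sym_N$ which contains $I$ and is closed under $\circ$. Let $E_1,\dots,E_k$ be an orthonormal basis of $J$ for the inner product $N^{-1}\tr(AB)$. We call $J$ \emph{balanced} if $\sum E_\alpha^2=kI$. The \emph{Stiefel manifold of $J$} (see Clerc \cite{Cl} and \cite[Ch.~XVI]{FK}) is
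$$V(J)=\{x\in\R^N:\ \langle Qx,x\rangle=N^{-1}\tr Q\ \text{ for all }Q\in J\}\subset S^{N-1}.$$
For balanced $J$, these are exactly the products
$$V_1\big(\sqrt{k_1/k}\big)\times\dots\times V_j\big(\sqrt{k_j/k}\big),\qquad k=\sum k_i,\qquad \frac{\dim V_1}{k_1}=\dots=\frac{\dim V_j}{k_j}.$$
Here $V_i(r)$ is $V_i$ scaled by $r$, the number $k_i$ is the Euclidean codimension of $V_i$, and each $V_i$ is one of the following:
\begin{itemize}
\item[(i)] a unit sphere, with $k_i=1$;
\item[(ii)] a Stiefel manifold $V_r(\mathbb F^l)=\{X\in\mathbb F^{r\times l}:XX^*=I/r\}$ over $\mathbb F=\R,\mathbb C,\mathbb H$, with $k_i=r+\binom r2\dim_\R\mathbb F$;
\item[(iii)] the focal submanifold $\{x\in S^{2l-1}:\langle P_0x,x\rangle=\dots=\langle P_sx,x\rangle=0\}$ of a symmetric Clifford system $P_0,\dots,P_s$ \cite{FKM}, with $k_i=s+2$.
\end{itemize}
Submanifolds are connected and immersed. A submanifold of a sphere is \emph{full} if it lies in no great hypersphere.

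\begin{main}
Let $k$ be a positive integer, and let $M$ be an $n$-dimensional full compact minimal submanifold of the unit sphere $S^{n+p}$ with
$$Ric_M\ge n-k.$$
If $n>27k(k+1)^3$, then $p\le k-1$. Moreover, there is a constant $n_0(k)$ such that the following holds for $n\ge n_0(k)$. If $p=k-1$, then $M$ is embedded onto $V(J)$ for a balanced $k$-dimensional Jordan subalgebra $J\subset\Sym_{n+k}$. Conversely, each such $V(J)$ is full and minimal in $S^{n+k-1}$, and the minimum of its Ricci curvature is $n-k$.
\end{main}

For $k=2$ the only algebra is $\R\oplus\R$, which gives the product in Theorem A. Some restriction on $n$ is necessary, as $\mathbb CP^2\subset S^7$ shows. Another exception is the Cayley plane in $S^{25}$, with $n=16$, $Ric=n-4$ and $p=9$. Our constant $n_0(k)$ is not explicit, and the theorem does not classify the submanifolds with $p<k-1$.

For $k\ge3$ the second fundamental form of $V(J)$ is in general not parallel, so the theorem cannot be proved by giving a sign to the algebraic terms in Simons' formula. Instead, we bound the codimension by studying the spectral decomposition of the Gauss map (Theorem 1). In the extremal codimension we find $k$ quadratic forms which are nearly constant on $M$ (Theorem 2). Let $\delta$ measure how far their span is from a Jordan algebra. Minimality shows that the forms are constant up to $O(\delta^2)$, and the pointwise Ricci bound then forces $\delta=0$ (Theorem 3).

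The use of quadratic functions in the spectral geometry of minimal submanifolds is due to Ros \cite{Ro}. We also borrow two ideas from probability: the matrix Poincar\'e method \cite{ABY} in Theorem 1, and the criterion for a quadratic form to be asymptotically Gaussian \cite{NP} in Lemma 6. What we need of them is proved below.

\section{Notation and lemmas}

Let $x:M^n\to S^{N-1}\subset\R^N$ be a full minimal immersion of a compact manifold, and put $m=N-n=p+1$. We write $\E$ for the mean value over $M$, $\|\cdot\|_s$ for the corresponding $L^s$ norm, and $\|\cdot\|=\|\cdot\|_2$. For a matrix $A$, we denote by $|A|$, $|A|_{\op}$ and $|A|_{\tr}$ its Hilbert--Schmidt, operator and trace norms.

We regard $M$ as a submanifold of $\R^N$, with second fundamental form $h$. Thus $|h|^2=n+S$, where $S$ is the squared norm of the second fundamental form in the sphere. Let $P$ and $\Pi=I-P$ be the projections onto the tangent and normal spaces. Choose a local orthonormal normal frame $\nu_1,\dots,\nu_m$. Extend the shape operators $A_\alpha=A_{\nu_\alpha}$ by zero to elements of $\Sym_N$, and set
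$$B=\sum_\alpha A_\alpha^2,\qquad \sigma=\sum_{\alpha,\beta}\langle A_\alpha,A_\beta\rangle\,\nu_\alpha\otimes\nu_\beta .$$
We have $\Delta x=-nx$, and this normal field is parallel. The equations of Gauss and Codazzi and Simons' formula give
\begin{gather}
Ric_M=nP-B,\qquad \tr B=\tr\sigma=|h|^2,\label{gauss}\\
|\nabla\Pi|^2=2|h|^2,\qquad \Delta\Pi=2B-2\sigma,\label{Pi}\\
\tfrac12\Delta|h|^2=|\nabla h|^2+n|h|^2-|\sigma|^2-\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2.\label{simons}
\end{gather}
In particular, $Ric_M\ge n-k$ means $B\le kI$. For $T\in\Sym_N$ put
$$q_T=\langle Tx,x\rangle,\qquad f_T=n(q_T-\E q_T).$$
Then
\begin{equation}\label{q}
\tfrac12\nabla q_T=PTx,\qquad \tfrac12\nabla^2q_T=PTP+A_{\Pi Tx},\qquad \tfrac12(\Delta+2n)q_T=\tr T-\tr(\Pi T).
\end{equation}
Integrating the last identity gives
\begin{equation}\label{cov}
n\,\E(x\otimes x)=\E P=I-\E\Pi .
\end{equation}

We begin with the examples. For the focal submanifolds, the Ricci bound is known \cite{TY}.

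\begin{lemma}
Let $J\subset\Sym_{n+k}$ be a balanced $k$-dimensional Jordan subalgebra, with $n$ large in terms of $k$. Then $V(J)$ is a product as in the introduction. It is a connected, simply connected, full minimal $n$-submanifold of $S^{n+k-1}$, and $\min Ric=n-k$.
\end{lemma}

\begin{proof}
We use the classification of Euclidean Jordan algebras and their representations \cite{FK,Cl}. The algebra $J$ is a sum of simple ideals $J_i$ of dimensions $k_i$, acting on the summands of an orthogonal decomposition $\R^N=\bigoplus\R^{N_i}$. Each $J_i$ is $\R I$, or the span of $I$ and a Clifford system, or the algebra of Hermitian $r\times r$ matrices acting on $\mathbb F^{r\times l}$. On $\R^{N_i}$ the matrix $\sum E_\alpha^2$ is a scalar, and taking traces shows that the scalar is $Nk_i/N_i$. So $J$ is balanced if and only if $N_i=Nk_i/k$ for all $i$. This gives the product description. The factors of type (iii) are $S^{l-s-1}$-bundles over $S^{l-1}$. Since every $N_i$ is large, all factors are connected and simply connected.

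On $V(J)$ the vectors $E_\alpha x$ form an orthonormal normal frame, and $A_\alpha=-PE_\alpha P$. Since $E_\beta E_\alpha E_\beta\in J$,
$$\tr A_\alpha=-\tr E_\alpha+N^{-1}\sum_\beta\tr(E_\beta E_\alpha E_\beta)=-n\langle E_\alpha x,x\rangle .$$
Hence $V(J)$ is minimal in the sphere. For tangent $X$ we have $\langle BX,X\rangle=\sum|PE_\alpha X|^2\le k|X|^2$, with equality if $X$ is orthogonal to all $E_\alpha E_\beta x$.

Finally, let $a$ be a vector orthogonal to $V(J)$. At a given point, $a=Qx$ with $Q\in J$ and $PQP=-A_a=0$, so $\operatorname{rank}Q\le2k$. But $Q^2\le kN^{-1}(\tr Q^2)I$, so a nonzero $Q\in J$ has rank at least $N/k$. Hence $a=0$ if $N>2k^2$.
\end{proof}

The next lemma is a standard test function argument. We call $\langle a,x\rangle$, $a\in\R^N$, a \emph{linear function}, and we write $d(\nabla f)$ for the differential of the map $\nabla f:M\to\R^N$.

\begin{lemma}
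Suppose that $B\le\kappa I$ with $\kappa<n/2$. Then every smooth function $f$ satisfies
\begin{equation}\label{boch}
\|d(\nabla f)\|^2\le\|\Delta f\|^2-(n-2\kappa)\|\nabla f\|^2 .
\end{equation}
The first positive eigenvalue of $-\Delta$ is $n$, its eigenfunctions are the linear functions, and all higher eigenvalues are at least $2n-2\kappa$. Moreover, $\E\Pi\le(2\kappa/n)I$.
\end{lemma}

\begin{proof}
Since $|d(\nabla f)|^2=|\nabla^2f|^2+\langle B\nabla f,\nabla f\rangle$, Bochner's formula and \eqref{gauss} give \eqref{boch}. Let $f$ be an eigenfunction with eigenvalue $\lambda>0$ which is orthogonal to the linear functions. Then $\E\nabla f=n\E(fx)=0$, so \eqref{boch} gives $\lambda_1\le\lambda-n+2\kappa<\lambda$. This proves the assertions on the spectrum.

Let $a$ be a unit eigenvector of $\E P$ with eigenvalue $\mu$. By \eqref{cov} and fullness, $\mu>0$. The map $Pa=\nabla\langle a,x\rangle$ has variance $\mu-\mu^2$, and $\|d(Pa)\|^2\le2\kappa\mu$ by \eqref{boch}. The Poincar\'e inequality gives $n(1-\mu)\le2\kappa$.
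\end{proof}

The constants $c,C>0$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $k$, and on $s$ in $L^s$ estimates, unless we say otherwise.

\begin{lemma}
Suppose that $B\le kI$, $m=k$ and $n\ge4k$. For every $N\times N$ matrix $A$, all $T,U\in\Sym_N$ and all $s<\infty$,
\begin{gather}
\|Ax\|_s\lesssim n^{-1/2}|A|,\qquad\|f_T\|_s\lesssim|T|,\qquad n\,\E q_T=\tr T+O(n^{-1/2}|T|),\label{mom}\\
\|(\Delta+2n)f_T\|\lesssim\sqrt n\,|T|,\label{eig}\\
\E(f_Tf_U)=2n\,\E\langle PTx,Ux\rangle+O(n^{-1/2}|T||U|).\label{ff}
\end{gather}
\end{lemma}

\begin{proof}
For $s\ge4$, the Poincar\'e inequality for $|\varphi|^{s/2}$ gives
$$\|\varphi\|_s^2\le\|\varphi\|_{s/2}^2+\frac{s^2}{4n}\|\nabla\varphi\|_s^2.$$
Apply this with $s=4,8,\dots$, first to $|Ax|$, which is $|A|$-Lipschitz and has $\|Ax\|^2\le|A|^2/n$, and then to $f_T$, which has mean zero and $|\nabla f_T|\le2n|Tx|$. This gives the first two estimates. The third follows from \eqref{cov} and $|\E\Pi|^2\le2k^2/n$. Next, $\E(\tr\Pi T)^2\le k\,\E|\Pi T|^2\le2k^2|T|^2/n$, so \eqref{q} gives \eqref{eig}. Pairing $(\Delta+2n)f_T$ with $f_U$ gives \eqref{ff}.
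\end{proof}

We also need an algebraic fact. In an approximate Jordan algebra, the commutators split into a part of full size and a part as small as the error.

\begin{lemma}
Let $J\subset\Sym_N$ be a $k$-dimensional subspace containing $I$, with $|Q|_{\op}\le C_0N^{-1/2}|Q|$ on $J$. Let $E_\alpha$ be an orthonormal basis for $(a,b)=N^{-1}\tr(ab)$, and suppose that each $E_\alpha\circ E_\beta$ has Hilbert--Schmidt distance at most $d$ from $J$. Then there is a space of matrices $\mathcal K\supset J$ of dimension at most $k^2$ such that
$$|K|_{\op}\lesssim N^{-1/2}|K|\quad(K\in\mathcal K),\qquad \operatorname{dist}(E_\alpha E_\beta,\mathcal K)\lesssim d .$$
The constants depend only on $k$ and $C_0$.
\end{lemma}

\begin{proof}
For $a,b\in J$, let $L_ab$ be the orthogonal projection of $a\circ b$ to $J$. The form $(L_ab,c)$ is totally symmetric and bounded. For a skew endomorphism $\tau$ of $J$, put
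$$\Lambda(\tau)=\sum_\alpha[E_\alpha,\tau E_\alpha].$$
We claim that each singular value $\mu$ of $\Lambda$ satisfies $\mu\ge\sqrt N$ or $\mu\lesssim d$. Let $\Lambda^*\Lambda\tau=\mu^2\tau$ and $|\tau|=1$.

Define the skew endomorphism $a\wedge b$ by $v\mapsto\frac12((a,v)b-(b,v)a)$. Then $\langle\tau,a\wedge b\rangle=(\tau a,b)$ and $\Lambda(a\wedge b)=[a,b]$. For $a,b,c\in J$ of unit length with respect to $(\,,)$, let
$$\omega=L_ab\wedge c+L_bc\wedge a+L_ca\wedge b .$$
The identity $[a\circ b,c]+[b\circ c,a]+[c\circ a,b]=0$ shows that $|\Lambda(\omega)|\lesssim d$. Also
$$\langle\tau,\omega\rangle=\big(([\tau,L_a]-L_{\tau a})b,c\big).$$
Let $\theta$ be the maximum of $|\langle\tau,\omega\rangle|$ over such $a,b,c$. From $\mu^2\langle\tau,\omega\rangle=\langle\Lambda\tau,\Lambda\omega\rangle$ we get $\mu\theta\lesssim d$.

On the other hand, for bounded $a,b,c,e\in J$,
$$N^{-1}\tr([a,b][c,e])=4(b\circ c,a\circ e)-4(a\circ c,b\circ e)=4([L_a,L_b]c,e)+O(d^2/N).$$
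As $\mu^2=-\tr\Lambda(\tau)^2$, it follows that
$$\frac{\mu^2}N=4\sum_\alpha\tr\big([\tau,L_{E_\alpha}]L_{\tau E_\alpha}\big)+O\Big(\frac{d^2}N\Big)=4\sum_\alpha\tr L_{\tau E_\alpha}^2+O\Big(\theta+\frac{d^2}N\Big).$$
Since $L_aI=a$ and $(I,I)=1$, the last sum is at least $|\tau|^2=1$. If $\mu<\sqrt N$, we therefore have $\theta\gtrsim1$ or $d\gtrsim\sqrt N$. In both cases $\mu\lesssim d$, which proves the claim.

Let $\mathcal K$ be spanned by $J$ and the matrices $\Lambda(\tau)$ belonging to singular values $\mu\ge\sqrt N$. These matrices are skew and mutually orthogonal, and have bounded operator norm. Since $E_\alpha E_\beta=E_\alpha\circ E_\beta+\frac12\Lambda(E_\alpha\wedge E_\beta)$, both estimates follow.
\end{proof}

\section{Proof of Main Theorem}

We first bound the codimension. The following estimate holds in all dimensions.

\begin{theorem}
Let $M^n$ be a full compact minimal submanifold of $S^{n+p}$ with $Ric_M\ge(1-\varepsilon)n$, where $0<\varepsilon\le\frac14$. Then
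$$(1-3\varepsilon^{1/3})(p+1)\le1+\frac{\E S}n\le\varepsilon n .$$
\end{theorem}

\begin{proof}
The second inequality follows from \eqref{gauss}. For the first, use Lemma 2 with $\kappa=\varepsilon n$. Let $L=\sum_{j=1}^Nx_jU_j$, $U_j\in\Sym_N$, be the component of $\Pi$ in the first eigenspace, and put $b=\|L\|^2$. Bessel's inequality for the maps $\Pi a$ gives $\E L^2\le\E\Pi\le2\varepsilon I$. By \eqref{cov}, $\E(x\otimes x)\ge I/(2n)$. Therefore
$$\sum_i(\nabla_iL)^2\le\sum_jU_j^2\le2n\,\E L^2\le4\varepsilon nI,$$
and $|\nabla(L^2)|^2\le4\sum_i|L\nabla_iL|^2\le16\varepsilon n|L|^2$. The Poincar\'e inequality for $L^2$ gives
$$\E\tr L^4\le|\E L^2|^2+16\varepsilon b\le18\varepsilon b .$$
Since $\Pi$ is a projection of rank $m$, H\"older's inequality gives $b=\E\tr(\Pi L)\le m^{3/4}(18\varepsilon b)^{1/4}$. Thus
\begin{equation}\label{lin}
b\le3\varepsilon^{1/3}m .
\end{equation}
We also have $\|\Pi\|^2=m$ and $|\E\Pi|^2\le2\varepsilon m$. So \eqref{Pi} and Lemma 2 yield
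$$2\,\E|h|^2\ge nb+2n(1-\varepsilon)(m-2\varepsilon m-b).$$
Hence $\E|h|^2/n\ge(1-3\varepsilon)m-b/2\ge(1-3\varepsilon^{1/3})m$.
\end{proof}

We turn to the extremal codimension. \emph{Until the end of the proof of Theorem 3, we fix $k$ and consider a sequence of full compact minimal submanifolds with}
\begin{equation}\label{seq}
B\le kI,\qquad m=k,\qquad n\to\infty .
\end{equation}
We omit the index and discard finitely many terms when needed. The symbol $o(\cdot)$ refers to this sequence, and is uniform in the matrices involved.

\begin{theorem}
There is an orthogonal decomposition $\Sym_N=J\oplus W$ with $I\in J$ and $\dim J=k$ such that, for $Q\in J$ and $T\in W$,
\begin{gather}
|Q|_{\op}\lesssim n^{-1/2}|Q|,\qquad\|f_Q\|=o(|Q|),\qquad\sqrt n\,\|PQx\|=o(|Q|),\label{J}\\
\E(f_Qf_T)=0,\qquad\sqrt n\,\|\Pi Tx\|=o(|T|),\qquad\|f_T\|^2=(2+o(1))|T|^2.\label{W}
\end{gather}
\end{theorem}

\begin{proof}
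\emph{Step 1. We show that}
\begin{equation}\label{par}
\|\nabla h\|=o(n),\qquad\|\sigma-n\Pi\|=o(n).
\end{equation}
Let $\Pi=\sum\Pi_\lambda$ be the decomposition into eigenfunctions of $-\Delta$. By \eqref{Pi},
$$\sum_\lambda(\lambda-2n)\|\Pi_\lambda\|^2=2\,\E|h|^2-2nk\le0 .$$
By Lemma 2 and \eqref{lin}, the negative terms add up to $O(n^{2/3})$. Hence
$$\sum_\lambda|\lambda-2n|\,\|\Pi_\lambda\|^2=o(n),\qquad\E|h|^2=nk-o(n).$$
Since $\sum|[A_\alpha,A_\beta]|^2\le4\tr B^2\lesssim n$, integrating \eqref{simons} gives
$$\|\nabla h\|^2=\E\langle\sigma,\sigma-n\Pi\rangle+O(n).$$
As $|\sigma|\le nk$, this is $O(n^2)$. From $|\nabla\sigma|\lesssim|h||\nabla h|+|h||\sigma|$ we get $\|\nabla\sigma\|^2\lesssim n^3$. Now \eqref{Pi} and $\langle\sigma,B\rangle=0$ give $\langle\sigma,\sigma-n\Pi\rangle=-\frac12\langle\sigma,(\Delta+2n)\Pi\rangle$. By the Cauchy--Schwarz inequality,
$$\big(\E\langle\sigma,\sigma-n\Pi\rangle\big)^2\le\big(\|\nabla\sigma\|^2+2n\|\sigma\|^2\big)\sum_\lambda|\lambda-2n|\,\|\Pi_\lambda\|^2=o(n^4).$$
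Together with $\E\langle\Pi,\sigma-n\Pi\rangle=\E|h|^2-nk=o(n)$, this proves \eqref{par}.

\emph{Step 2. The span of the shape operators is nearly constant.}
Consider the endomorphism $\mathcal P=n^{-1}\sum A_\alpha\otimes A_\alpha$ of $\Sym_N$. Its nonzero eigenvalues are those of $\sigma/n$. At a point where the normal frame is parallel, the matrix-valued functions $A_\alpha$ satisfy $\sum|dA_\alpha|^2=|\nabla h|^2+2\tr B^2$. Thus $|d\mathcal P|^2\lesssim n^{-1}|\nabla h|^2+1$, and the Poincar\'e inequality gives $\|\mathcal P-\E\mathcal P\|=o(1)$. By \eqref{par}, $\E\mathcal P$ is within $o(1)$ of the orthogonal projection onto a $k$-dimensional subspace $J_0\subset\Sym_N$.

Let $Q\in J_0$ and $|Q|=1$, so that $\|\mathcal PQ-Q\|=o(1)$. The normal field $\zeta=n^{-1}\sum\langle A_\alpha,Q\rangle\nu_\alpha$ satisfies $A_\zeta=\mathcal PQ$ and $\|\nabla^\perp\zeta\|=o(1)$. By the Codazzi equation, $\operatorname{div}A_\zeta=\sum_iA_{\nabla_i^\perp\zeta}e_i$ for an orthonormal tangent frame $e_i$. This has length at most $\sqrt k\,|\nabla^\perp\zeta|$. By \eqref{q},
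$$\E\langle\mathcal PQ,\,Q+A_{\Pi Qx}\rangle=\tfrac12\E\langle A_\zeta,\nabla^2q_Q\rangle=-\E\langle\operatorname{div}A_\zeta,PQx\rangle=o(1).$$
Hence $\|A_{\Pi Qx}\|\ge1-o(1)$. By \eqref{par} and \eqref{mom},
$$\|A_{\Pi Qx}\|^2=\E\langle\sigma Qx,Qx\rangle=n\|\Pi Qx\|^2+o(1).$$
Since $n\|Qx\|^2\le1$, we get $n\|PQx\|^2=o(1)$. So $\|f_Q\|=o(1)$ by \eqref{ff}.

\emph{Step 3. The space $J$.}
Diagonalize the quadratic form $T\mapsto\|f_T\|^2$ on $\Sym_N$, starting with its null vector $I$. Let $J$ be spanned by the eigenvectors for the $k$ smallest eigenvalues, and let $W=J^\perp$. These eigenvalues are $o(1)$ by Step 2. With \eqref{ff}, this gives the last two assertions of \eqref{J} and the first of \eqref{W}.

Let $Q$ be one of these eigenvectors, with $|Q|=1$ and eigenvalue $\mu=o(1)$. Let $Qe=\lambda e$ with $|e|=1$. Then \eqref{ff} gives
$$\mu\lambda=\E(f_Qf_{e\otimes e})=2n\lambda\,\E\langle e,x\rangle^2-2n\,\E\big(\langle Qx,\Pi e\rangle\langle e,x\rangle\big)+O(n^{-1/2}).$$
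The middle term is at most $2n\|Qx\|_4\|\Pi e\|\,\|\langle e,x\rangle\|_4\lesssim n^{-1/2}$ in absolute value, and $n\E\langle e,x\rangle^2\to1$. So $|\lambda|\lesssim n^{-1/2}$, which completes \eqref{J}.

\emph{Step 4. An approximate normal frame.}
Choose a basis $Q_1,\dots,Q_k$ of $J$ with $\E\langle Q_\alpha x,Q_\beta x\rangle=\delta_{\alpha\beta}$. By \eqref{cov} and \eqref{J}, $\langle Q_\alpha,Q_\beta\rangle=n\delta_{\alpha\beta}+O(1)$ and $|Q_\alpha|_{\op}\lesssim1$. Put
$$G_{\alpha\beta}=\langle Q_\alpha x,Q_\beta x\rangle,\qquad t_\alpha=PQ_\alpha x,\qquad\Omega_0=\{|G-I|+|t|\le\tfrac14\}.$$
The function $|G-I|+|t|$ is uniformly bounded. By \eqref{mom} and \eqref{J} it tends to zero in $L^2$, hence in every $L^s$ with $s<\infty$. On $\Omega_0$, let $(G^{\alpha\beta})=G^{-1}$, and let
$$\widehat\Pi=\sum G^{\alpha\beta}Q_\alpha x\otimes Q_\beta x$$
be the projection onto $Jx$. The normal vectors $\xi_\alpha=Q_\alpha x-t_\alpha$ have Gram matrix $G-(\langle t_\alpha,t_\beta\rangle)\ge\frac12I$ there. Since $m=k$, they form a basis of the normal space, and
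\begin{equation}\label{hat}
|\Pi-\widehat\Pi|_{\tr}\lesssim|t|\quad\text{on }\Omega_0 .
\end{equation}
It follows that
$$|\Pi Tx|\lesssim\sum_\alpha|q_{Q_\alpha\circ T}|+(|G-I|+|t|)\,|Tx|$$
on $\Omega_0$. Outside $\Omega_0$ this inequality is trivial. If $T\in W$, then $\tr(Q_\alpha\circ T)=0$, so $\|q_{Q_\alpha\circ T}\|\lesssim|T|/n$ by \eqref{mom}. This proves the second assertion of \eqref{W}. The third follows from \eqref{ff} and \eqref{cov}.
\end{proof}

We keep the notation of Step 4. Let $D_{\alpha\beta}$ be the $W$-component of $Q_\alpha\circ Q_\beta$, and put
$$\delta=n^{-1}\max_{\alpha,\beta}|D_{\alpha\beta}|,\qquad g_{\alpha\beta}=n^{-1}f_{D_{\alpha\beta}},\qquad u_\alpha=n^{-1}f_{Q_\alpha}.$$
If a symmetric matrix has bounded operator norm, then its $J$-component has bounded coefficients in the basis $Q_\alpha$, so both of its components have bounded operator norm. Hence $g$ and $u$ are uniformly bounded, and
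\begin{equation}\label{G}
G=I+g+O(|u|),\qquad\|g\|_4\lesssim\delta,\qquad\nabla u_\alpha=2t_\alpha .
\end{equation}
We have no lower bound for $\delta$, so from now on every error must be estimated in terms of $\delta$ itself.

\begin{lemma}
We have $\|\nabla^2u\|+\sqrt n\,\|t\|+n\|u\|\lesssim\delta^2$.
\end{lemma}

\begin{proof}
By Bochner's formula and Lemma 2, the left side is $\lesssim\|\Delta u\|$. We first prove
\begin{equation}\label{coer}
\|\Delta u_\alpha\|\le4\|(\Delta+2n)u_\alpha\| .
\end{equation}
Write $u_\alpha=\ell+\varphi$, where $\ell$ is linear and $\varphi$ is orthogonal to the constants and the linear functions. Let $T\in\Sym_N$. By \eqref{J} and \eqref{W}, $|\E(u_\alpha f_T)|\le o(1)\|u_\alpha\||T|$. The same bound holds for $\E(\ell f_T)=n^{-1}\E(\ell\,(\Delta+2n)f_T)$ by \eqref{eig}, and hence for $\E(\varphi f_T)$.

If $A$ is a matrix with symmetric part $T$, then $\operatorname{div}(PAx)=\frac12\Delta q_T$. Using \eqref{eig} again, we get
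$$|\E\langle\nabla\varphi,Ax\rangle|=\frac1{2n}|\E(\varphi\,\Delta f_T)|\le o(1)\|u_\alpha\||A| .$$
Since $\|Ax\|^2\ge|A|^2/(2n)$, the linear component of the map $\nabla\varphi$ has norm at most $o(\sqrt n)\|u_\alpha\|$. The mean of $\nabla\varphi$ is zero. By Lemma 2,
$$(2n-2k)\big(\|\nabla\varphi\|^2-o(n)\|u_\alpha\|^2\big)\le\|\Delta\varphi\|^2-(n-2k)\|\nabla\varphi\|^2 .$$
As $n\|u_\alpha\|\le\|\Delta u_\alpha\|$, this gives $2n\|\nabla\varphi\|^2\le\frac23\|\Delta\varphi\|^2+o(1)\|\Delta u_\alpha\|^2$. Consequently
$$\E\big((\Delta+2n)u_\alpha\cdot\Delta(\varphi-\ell)\big)=\|\Delta\varphi\|^2-2n\|\nabla\varphi\|^2+\|\Delta\ell\|^2\ge\tfrac14\|\Delta u_\alpha\|^2 .$$
Since $\|\Delta(\varphi-\ell)\|=\|\Delta u_\alpha\|$, this proves \eqref{coer}.

Next we expand the last equation in \eqref{q}. Put
\begin{align*}
T_{\beta\alpha\gamma}&=\tfrac12(Q_\beta Q_\alpha Q_\gamma+Q_\gamma Q_\alpha Q_\beta)\\
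&=(Q_\beta\circ Q_\alpha)\circ Q_\gamma+(Q_\gamma\circ Q_\alpha)\circ Q_\beta-(Q_\beta\circ Q_\gamma)\circ Q_\alpha .
\end{align*}
The second expression shows that the $W$-component of $T_{\beta\alpha\gamma}$ has norm $\lesssim n\delta$. Hence
$$q_{T_{\beta\alpha\gamma}}=a_{\beta\alpha\gamma}+v_{\beta\alpha\gamma}+O(|u|),$$
where the $a_{\beta\alpha\gamma}$ are bounded constants, and the $v_{\beta\alpha\gamma}$ are bounded functions in $\mathcal W=\{f_T:T\in W\}$ with $\|v\|_4\lesssim\delta$. On $\Omega_0$ we have $\tr(\widehat\Pi Q_\alpha)=\sum G^{\beta\gamma}q_{T_{\beta\alpha\gamma}}$. So \eqref{hat} and \eqref{G} give
$$\tr(\Pi Q_\alpha)=\sum_\beta(a_{\beta\alpha\beta}+v_{\beta\alpha\beta})-\sum_{\beta,\gamma}a_{\beta\alpha\gamma}g_{\beta\gamma}+O(|t|+|u|+|g|^2+|v|^2).$$
This also holds outside $\Omega_0$, where all terms are bounded and $|t|+|u|+|g|^2\ge c$. Subtracting mean values, we obtain
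$$(\Delta+2n)u_\alpha=w_\alpha+r_\alpha,\qquad w_\alpha\in\mathcal W,\qquad\|r_\alpha\|\lesssim\|t\|+\|u\|+\delta^2 .$$
By \eqref{eig} and \eqref{W}, $\|(\Delta+2n)w_\alpha\|\lesssim\sqrt n\,\|w_\alpha\|$. Pairing the equation with $w_\alpha$ therefore gives $\|w_\alpha\|\lesssim\sqrt n\,\|u\|+\|r_\alpha\|$. Now \eqref{coer} yields $\|\Delta u\|\lesssim n^{-1/2}\|\Delta u\|+\delta^2$, and the lemma follows.
\end{proof}

The next lemma says that the square of a normalized function in $\mathcal W$ cannot be dominated by a quadratic function of bounded size.

\begin{lemma}
Let $T_0\in W$ and $T_1\in\Sym_N$, with $|T_0|=1$ and $|T_1|\le C_0$, where $C_0$ is independent of $n$. Then the normalized measure of the set $\{f_{T_0}^2>f_{T_1}+C_0\}$ does not tend to zero.
\end{lemma}

\begin{proof}
Suppose that it does. Write $f_i=f_{T_i}$ and $\Gamma(\varphi,\psi)=n^{-1}\langle\nabla\varphi,\nabla\psi\rangle$. For smooth functions $\varphi$ bounded in $L^2$, Lemma 3 gives
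\begin{gather}
2\,\E(\varphi f_i)=\E\,\Gamma(\varphi,f_i)+o(1),\label{ibp}\\
\E(\varphi f_0^2)\le\E(\varphi f_1)+C_0\E\varphi+o(1)\qquad\text{if }\varphi\ge0.\label{dom}
\end{gather}
All functions below are bounded in every $L^s$, $s<\infty$, by \eqref{mom}. So errors that tend to zero in $L^1$ do so in every $L^s$. Passing to a subsequence, we distinguish two cases.

(i) $|T_0|_{\op}\to0$. Then $|T_0\circ T_i|\to0$, and \eqref{mom} and \eqref{W} give
$$\Gamma(f_0,f_i)=4n\,q_{T_0\circ T_i}-4n\langle\Pi T_0x,T_ix\rangle=4\langle T_0,T_i\rangle+o(1).$$
By \eqref{ibp}, $\E f_0^{j+1}=2j\,\E f_0^{j-1}+o(1)$ for each $j\geq1$. Thus the odd moments of $f_0$ tend to zero and the even ones have positive limits. Also $\E(f_0^{2l}f_1)=4l\langle T_0,T_1\rangle\E f_0^{2l-1}+o(1)=o(1)$. Taking $\varphi=f_0^{2l}$ in \eqref{dom} gives $2(2l+1)\le C_0$ for every $l$, which is impossible.

(ii) $T_0$ has a unit eigenvector $e$ whose eigenvalue tends to $\lambda\ne0$. Put $z_a=\sqrt n\langle a,x\rangle$ and $z=z_e$. Since $\|\Pi e\|\to0$, for bounded $a$ we have
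$$\Gamma(z,z_a)=\langle e,a\rangle+o(1),\qquad\Gamma(z,f_i)=2z_{T_ie}+o(1).$$
From $\Delta z_a=-nz_a$ we get $\E(z^{2l-1}z_a)=(2l-1)\langle e,a\rangle\E z^{2l-2}+o(1)$. Hence $\E z^{2l}$ has a positive limit, and \eqref{ibp} gives
$$\E(z^{2l}f_i)=2l\langle T_ie,e\rangle\,\E z^{2l}+o(1).$$
Take $\varphi=z^{2l}$ in \eqref{dom} and use $(\E(\varphi f_0))^2\le\E\varphi\cdot\E(\varphi f_0^2)$. We obtain $4l^2\lambda^2\le(2l+1)C_0$ for every $l$, which is again impossible.
\end{proof}

\begin{theorem}
For all sufficiently large $n$ in the sequence \eqref{seq}, we have $\delta=0$ and $\sum Q_\alpha^2=kI$.
\end{theorem}

\begin{proof}
\emph{Step 1. A set of almost full measure.}
Apply Lemma 4 to $J$, with $d\lesssim n\delta$. Let $F_{\alpha\beta}$ be the component of $Q_\alpha Q_\beta$ orthogonal to $\mathcal K$, so that $|F_{\alpha\beta}|\lesssim n\delta$. Let $K_j$ be an orthogonal basis of $\mathcal K$ with $|K_j|^2=N$. Then $|K_j|_{\op}\lesssim1$, and by \eqref{mom} the Gram matrix of the vectors $K_jx$ tends to the identity in $L^2$.

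Let $R$ be the orthogonal projection of $\R^N$ onto $\mathcal Kx$, and let $R'=I-R$. Let $U_i$ be an orthonormal basis of $\mathcal Y=\operatorname{span}\{Q_\alpha\circ Q_\beta\}$, a space which contains $I$. Where the above Gram matrix is at least $\frac12I$, every $U\in\mathcal Y$ satisfies
$$|RU|_{\tr}^2\lesssim\sum_j|UK_jx|^2\le|U|_{\tr}^2\sum_{i,j}|U_iK_jx|^2 .$$
The last sum has mean $O(1/n)$. Also $U-R'UR'=RU+R'UR$. So there is a set $\Omega\subset\Omega_0$ of measure $1-o(1)$ on which
\begin{equation}\label{deloc}
|U-R'UR'|_{\tr}\le\tfrac14|U|_{\tr}\qquad\text{for all }U\in\mathcal Y .
\end{equation}

\emph{Step 2. The pointwise Ricci bound.}
Put
$$\rho=\sqrt n\,|\nabla^2u|+n|t|+n|u|,\qquad\eta=\rho+\sum_{\alpha,\beta}|F_{\alpha\beta}x|^2 .$$
By Lemma 5 and \eqref{mom},
\begin{equation}\label{err}
\E\rho\lesssim\sqrt n\,\delta^2,\qquad\E\eta\lesssim n\delta^2 .
\end{equation}
We work on $\Omega$, and write $O_{\tr}$ for errors in the trace norm. We have $B=\sum\widetilde G^{\alpha\beta}A_{\xi_\alpha}A_{\xi_\beta}$, where $(\widetilde G^{\alpha\beta})=G^{-1}+O(|t|^2)$ is the inverse Gram matrix of the $\xi_\alpha$. By \eqref{q}, $A_{\xi_\alpha}=-PQ_\alpha P+\frac12\nabla^2u_\alpha$. Put $\widehat P=I-\widehat\Pi$. Using \eqref{hat} and the inequality $|AA'|_{\tr}\le|A||A'|$, we get
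$$B=\sum G^{\alpha\beta}\widehat PQ_\alpha\widehat PQ_\beta\widehat P+O_{\tr}(\rho).$$
Since $J\subset\mathcal K$, we have $R'\widehat P=R'$. Moreover $R'Q_\alpha Q_\gamma x=R'F_{\alpha\gamma}x$, so $|R'Q_\alpha\widehat\Pi Q_\beta R'|_{\tr}\lesssim\eta$. Thus the matrix
$$Y=kI-\sum G^{\alpha\beta}Q_\alpha Q_\beta\in\mathcal Y$$
satisfies $R'YR'=R'(kI-B)R'+O_{\tr}(\eta)$. As $kI-B\ge0$, it follows that $|R'YR'|_{\tr}\le\tr(R'YR')+C\eta$. By \eqref{deloc},
\begin{equation}\label{key}
|Y|_{\tr}\le2\tr Y+C\eta\qquad\text{on }\Omega .
\end{equation}

Define, on all of $M$,
$$Z_0=kI-\sum Q_\alpha^2,\qquad Y_1=Z_0+\sum g_{\alpha\beta}Q_\alpha Q_\beta .$$
With $\gamma=G-I$ we have $G^{-1}=I-\gamma+\gamma G^{-1}\gamma$. So on $\Omega$,
$$Y=Y_1-Y_2+O_{\tr}(\rho),\qquad Y_2=\sum(\gamma G^{-1}\gamma)_{\alpha\beta}Q_\alpha Q_\beta\ge0 .$$
The trace of $Y_2$ is comparable to $n|\gamma|^2$, and $n|\gamma|^2=n|g|^2+O(\rho)$ by \eqref{G}. Hence \eqref{key} gives two inequalities on $\Omega$:
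\begin{gather}
|Y_1|_{\tr}\le2\tr Y_1+C(\eta+n|g|^2),\label{one}\\
c\,n|g|^2\le\tr Y_1+C\eta .\label{two}
\end{gather}

\emph{Step 3. The matrix $Y_1$ is of second order.}
Choose an $L^2$-orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of the span of $1$ and the $g_{\alpha\beta}$. By \eqref{W}, each $\phi_i$ with $i\ge1$ has the form $f_T$ with $|T|\lesssim1$, so $\|\phi_i\|_4\lesssim1$. Write $Y_1=\sum_{i\ge0}\phi_iZ_i$ with $Z_i=\E(\phi_iY_1)$. This agrees with the definition of $Z_0$. The function $y=|Y_1|_{\tr}$ satisfies
$$\|y\|_4\lesssim\sum_i|Z_i|_{\tr}\lesssim\|y\|_2\le\|y\|_1^{1/3}\|y\|_4^{2/3}.$$
So all these quantities are $\lesssim\E y$. In particular, $\E(y\,1_{M\setminus\Omega})\le o(1)\E y$.

By the choice of the $Q_\alpha$, we have $\E q_{Z_0}=0$. So \eqref{cov} and Lemma 2 give
$$\E\tr Y_1=\tr Z_0=\tr(Z_0\,\E\Pi)\le\frac{2k}n|Z_0|_{\tr}\le\frac{2k}n\,\E y .$$
Integrate $y-2\tr Y_1$, using \eqref{one} on $\Omega$ and the bound $3y$ elsewhere. By \eqref{G} and \eqref{err}, we get $\E y\le o(1)\E y+Cn\delta^2$. Therefore
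\begin{equation}\label{Z}
\sum_i|Z_i|_{\tr}\lesssim n\delta^2 .
\end{equation}

\emph{Step 4. Conclusion.}
Suppose that $\delta>0$ along a subsequence. Choose $\alpha,\beta$ with $|D_{\alpha\beta}|=n\delta$, and put $T_0=D_{\alpha\beta}/(n\delta)\in W$. Then $f_{T_0}=g_{\alpha\beta}/\delta$.

By \eqref{Z}, the function $\tr Y_1/(n\delta^2)$ is the sum of a bounded constant and a function $f_T$ with $|T|\lesssim1$. The same is true of $|Fx|^2/(n\delta^2)$ for each of the matrices $F$ of Step 1. Indeed, this function is $nq_T$ for $T=F^{\mathsf T}F/(n\delta)^2$, and $|T|_{\tr}\lesssim1$. Dividing \eqref{two} by $cn\delta^2$, we obtain
$$f_{T_0}^2\le f_{T_1}+C+\frac{C\rho}{n\delta^2}\qquad\text{on }\Omega,$$
with $|T_1|\lesssim1$. By \eqref{err}, the last term tends to zero in $L^1$. This contradicts Lemma 6. So $\delta=0$ for large $n$, and then $Z_0=0$ by \eqref{Z}.
\end{proof}

\begin{proof}[\textbf{Proof of Main Theorem}]
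If $n>27k(k+1)^3$, then $\varepsilon=k/n$ satisfies $1-3\varepsilon^{1/3}>k/(k+1)$. Theorem 1 gives $p+1<k+1$, so $p\le k-1$. The converse assertion is Lemma 1.

If the rigidity assertion failed for arbitrarily large $n$, the counterexamples would form a sequence as in \eqref{seq}. Take a term with $n$ large. By Theorem 3, $J$ is a Jordan subalgebra and $\sum Q_\alpha^2=kI$. By Lemma 5, $q_Q$ is a constant $\chi(Q)$ for each $Q\in J$. In particular $t=0$ and $G=I$, so $\Pi=\sum Q_\alpha x\otimes Q_\alpha x$.

The map $\Phi(Q)=\sum Q_\alpha QQ_\alpha$ preserves $J$, and satisfies $\tr\Phi(Q)=k\tr Q$ and $|\Phi(Q)|_{\op}\le k|Q|_{\op}$. By \eqref{q},
$$n\chi(Q)=\tr Q-\chi(\Phi(Q)).$$
Since $N=n+k$, the functional $\psi=\chi-N^{-1}\tr$ on $J$ satisfies $n\psi(Q)=-\psi(\Phi(Q))$. As $n>k$, this forces $\psi=0$. Hence the $Q_\alpha$ are orthonormal for $N^{-1}\tr(AB)$, the algebra $J$ is balanced, and $x(M)\subset V(J)$. By Lemma 1, $x$ is a covering of the connected and simply connected $n$-manifold $V(J)$. So it is an embedding onto $V(J)$, a contradiction.
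\end{proof}

Main Theorem has the following consequences. The first is the case $k=p+1$.

\begin{corollary}
Let $M^n$ be a full compact minimal submanifold of $S^{n+p}$ with $n\ge n_0(p+1)$. Then
$$\min Ric_M\le n-1-p,$$
with equality if and only if $M=V(J)$ for a balanced Jordan subalgebra of dimension $p+1$.
\end{corollary}

The only three-dimensional Euclidean Jordan algebras are $\R^3$ and $\Sym_2$. So the case following Ejiri's reads as follows.

\begin{corollary}
Let $M^n$ be a compact minimal submanifold of a unit sphere with $Ric_M\ge n-3$, where $n$ is sufficiently large. Then $M$ lies in a great $S^{n+1}$, or $M=S^l(\sqrt{1/3})\times S^l(\sqrt{1/3})\times S^l(\sqrt{1/3})$ with $n=3l$, or $M=V_2(\R^l)$ with $n=2l-3$.
\end{corollary}

The constant $n-3$ cannot be lowered. The links of the complex cones $\sum_{j=1}^la_jz_j^2=0$, $a_j>0$, are minimal in $S^{2l-1}$, and they form a nontrivial smooth deformation of $V_2(\R^l)$.

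By Yau's reduction theorem \cite{Ya}, a pseudo-umbilical submanifold of $F^{n+p}(c)$ with parallel mean curvature and $c+H^2>0$ is minimal in a totally umbilic sphere of curvature $c+H^2$. Rescaling gives the next statement.

\begin{corollary}
Let $M^n$ be a compact pseudo-umbilical submanifold with parallel mean curvature in $F^{n+p}(c)$, and suppose that $Ric_M\ge(n-k)(c+H^2)>0$, where $n$ is large in terms of $k$. Then $M$ is minimal in a totally umbilic sphere of dimension at most $n+k-2$, or $M$ is a rescaled $V(J)$ in $S^{n+k-1}(1/\sqrt{c+H^2})$, with $J$ balanced of dimension $k$.
\end{corollary}

In contrast with Theorem B, pseudo-umbilicity has to be assumed for general $k$. Consider the product of the standard $\mathbb HP^2\subset\R^{14}$ and $S^{n-8}\subset\R^{n-7}$, $n\ge10$, with both factors scaled so that $Ric=1$. Its mean curvature vector is parallel, and $n^2H^2=n+5+\frac1{n-9}$. Thus $Ric\ge(n-5)H^2$, although the product spans $\R^{n+7}$.

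Finally, the Cayley plane has $n=4k$, and we know no exception with a larger ratio $n/k$. This suggests the following.

\begin{conj}
The codimension bound and the rigidity assertion of Main Theorem hold whenever $n>4k$.
\end{conj}

\end{document}
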